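\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inc}{\operatorname{pi}}

\begin{document}

\title[The rank in complete multipartite and threshold graphs]{The rank of configurations in complete multipartite graphs and in threshold graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Baker--Norine rank of a configuration is NP-hard to compute in general. Cori and Le Borgne computed it with linear arithmetic complexity on complete graphs, and D'Adderio and Le Borgne did the same on complete bipartite graphs.

We give a closed formula and an algorithm of linear arithmetic complexity for all complete multipartite graphs, whatever the number of parts. We also give a cubic algorithm for threshold graphs and Ferrers graphs.

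These results are sharp in the following sense. A class of connected graphs defined by one forbidden induced subgraph either consists of complete multipartite graphs or has an NP-hard rank problem. The problem also becomes NP-hard as soon as one allows any one of the three induced subgraphs whose exclusion defines threshold graphs.
\end{abstract}

\maketitle

Put an integer number of tokens, possibly negative, on each vertex of a connected graph. An opponent takes away $r$ tokens from vertices of his choice. We then try to clear all debts by topplings, in each of which one vertex gives a token to every neighbor. The largest $r$ for which we always succeed is the \emph{rank} of the initial configuration. It is the parameter in the Riemann--Roch theorem for graphs of Baker and Norine \cite{BN}.

Kiss and T\'othm\'er\'esz \cite{KT} proved that computing the rank is NP-hard, and B\'erczi, Hoang and T\'othm\'er\'esz \cite{BHT} that it is hard to approximate. Efficient algorithms are known for a few families. Cori and Le Borgne \cite{CL} obtained a formula for the complete graph $K_n$ which is evaluated in $O(n)$ arithmetic operations; other forms of it appear in \cite{FF,Aono}. D'Adderio and Le Borgne \cite{DL} obtained a linear algorithm for complete bipartite graphs, by a separate analysis based on pairs of lattice paths. There are also a linear algorithm for cactus graphs \cite{Phan} and a polynomial one for multigraphs with a fixed number of vertices \cite{Man}.

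Our first aim is to extend the theorem of Cori and Le Borgne to all complete multipartite graphs, with the same complexity (Theorem~\ref{th:multi}). We show that in any graph an independent set of twin vertices may be turned into a clique without changing the rank, provided the configuration is suitably shifted. In particular the bipartite case reduces to the complete one. We then treat threshold graphs and Ferrers graphs, by a different argument, in $O(n^3)$ operations (Theorem~\ref{th:nested}). To our knowledge no polynomial algorithm was known for any of these three families.

All complete multipartite graphs and all threshold graphs are cographs, that is, they are built from single vertices by joins and disjoint unions. One would therefore hope for an efficient algorithm on all cographs. Our second aim is to show that there is none unless $\mathrm P=\mathrm{NP}$, and to locate the boundary. We determine the complexity of the rank on every class defined by one forbidden induced subgraph (Theorem~\ref{th:one}), and on every class defined by forbidding some of $P_4$, $C_4$, $2K_2$ (Theorem~\ref{th:three}).

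\section{Configurations on a graph}

All graphs are simple. Whenever we speak of a rank, the graph $G=(X,E)$ is connected and has $n\ge2$ vertices and $m$ edges. The set of neighbors of $v$ is $\Gamma(v)$. We write $G+H$ for the disjoint union and $G\vee H$ for the join. We put $a^+=\max(a,0)$, and $\chi(\mathcal P)$ is $1$ if $\mathcal P$ is true and $0$ otherwise. As in \cite{CL}, complexities count arithmetic operations on integers, including Euclidean divisions.

\subsection{The rank}
A \emph{configuration} is an element $f$ of $\Z^X$, and $\deg(f)$ is the sum of its entries. Let $\eps^{(v)}$ be the unit vector at $v$, and let
$$\Delta^{(v)}=\sum_{u\in\Gamma(v)}(\eps^{(v)}-\eps^{(u)}).$$
Two configurations are \emph{equivalent} if their difference lies in the group $L_G$ generated by the $\Delta^{(v)}$. A configuration is \emph{$L_G$-effective} if it is equivalent to a nonnegative one. The rank $\rho(f)=\rho_G(f)$ is defined as follows: $\rho(f)+1$ is the least degree of a configuration $\lambda\geq0$ such that $f-\lambda$ is not $L_G$-effective.

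For a total order $\pi$ on $X$, let $d^-_\pi(v)$ be the number of neighbors of $v$ which precede $v$. Let $\mathcal N$ be the set of configurations equivalent to $(d^-_\pi(v)-1)_{v\in X}$ for some $\pi$. They all have degree $m-n$. Baker and Norine proved that $f$ fails to be $L_G$-effective if and only if $f\le\nu$ for some $\nu\in\mathcal N$ (\cite[Theorem 3.3]{BN}, see also \cite{CL}). This gives their formula
\begin{equation}\label{eq:BN}
\rho(f)+1=\min_{\nu\in\mathcal N}\ \sum_{v\in X}(f_v-\nu_v)^+ .
\end{equation}

\subsection{Placements}
We encode an order and a sequence of topplings by a single real vector. This is the familiar description of acyclic orientations by points of a torus (see \cite{DMR}), lifted to $\mathbb R^X$.

\begin{definition}
A \emph{placement} is a vector $t\in\mathbb R^X$ whose entries are distinct modulo $1$. Its configuration $\nu_t$ is given by
$$\nu_t(v)=-1+\sum_{u\in\Gamma(v)}\lceil t_v-t_u\rceil .$$
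Given $f$, the \emph{cost} of $t$ is $\sum_v|f_v-\nu_t(v)|$. We denote the least cost by $\dist(f)$, and call \emph{optimal} the placements which attain it.
\end{definition}

If $\pi$ orders the vertices by the fractional parts of the $t_v$, then
$$\nu_t=(d^-_\pi-1)+\sum_v\lfloor t_v\rfloor\Delta^{(v)}.$$
Hence the $\nu_t$ are exactly the elements of $\mathcal N$. Since $2a^+=|a|+a$, the optimal placements are those which give the minimum in (\ref{eq:BN}), and
\begin{equation}\label{eq:dist}
2(\rho(f)+1)=\dist(f)+\deg(f)-m+n .
\end{equation}

For $Y\subseteq X$ and $\tau\in\mathbb R$ put
$$\T_Y=\{t_u+h: u\in Y,\ h\in\Z\},\qquad A_Y(\tau)=\sum_{u\in Y}\lceil\tau-t_u\rceil .$$
The step function $A_Y$ increases by one immediately after each point of $\T_Y$, and $A_Y(\tau+1)=A_Y(\tau)+|Y|$. If $Y\neq\emptyset$, it is an increasing bijection from $\T_Y$ to $\Z$.

Adding an integer $h$ to one $t_u$, $u\in Y$, subtracts $h$ from $A_Y$. So $A_Y$ depends only on $\T_Y$ and on $\sum_{u\in Y}t_u$. A change of the entries $(t_u)_{u\in Y}$ which preserves this set and this sum will be called a \emph{rearrangement} on $Y$. It preserves $A_{Y'}$ whenever $Y'$ contains $Y$ or is disjoint from $Y$.

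\begin{lemma}\label{lem:indep}
Let $I$ be an independent set. Any placement can be modified on $I$ only, without increasing its cost, so that $\nu_t(w)=f_w$ for all $w\in I$.
\end{lemma}

\begin{proof}
Suppose that $\nu_t(w)<f_w$ with $w\in I$. Increase $t_w$ until it has just passed the next point $t_u+h$ of $\T_{\Gamma(w)}$. Then $\nu_t(w)$ increases by one, $\nu_t(u)$ decreases by one, and the other values are unchanged. The term of $w$ in the cost drops by one, and that of $u$ grows by at most one. The case $\nu_t(w)>f_w$ is symmetric. As $u\notin I$, repeating these moves gives the result.
\end{proof}

\section{Twin vertices}

\subsection{Compact configurations}
A \emph{twin set} is a clique or an independent set $S$ whose vertices all have the same set $U$ of neighbors outside $S$. Put $\mu=1$ for a clique and $\mu=0$ for an independent set (either choice may be made if $|S|=1$). The \emph{period} of $S$ is $D=|U|+\mu|S|$. We have $1\le D\le n$ and
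\begin{equation}\label{eq:period}
\Delta^{(u)}-\Delta^{(v)}=D(\eps^{(u)}-\eps^{(v)})\qquad(u,v\in S).
\end{equation}
The following notion extends the compact configurations of \cite{CL,DL}.

\begin{definition}
A configuration $f$ is \emph{compact} on $S$ if $|f_u-f_v|\le D$ for all $u,v\in S$.
\end{definition}

\begin{lemma}\label{lem:compact}
For $v\in S$ write $f_v=Dq_v+r_v$ with $0\le r_v<D$, and write $\sum_{v\in S}q_v=|S|Q+R$ with $0\le R<|S|$. Replace $f_v$ by $r_v+D(Q+1)$ for $R$ vertices with the smallest remainders, and by $r_v+DQ$ for the other vertices of $S$. The result is equivalent to $f$ and compact on $S$.
\end{lemma}

\begin{proof}
The residues modulo $D$ and the sum of the entries are preserved, so equivalence follows from (\ref{eq:period}). The new entries, in weakly increasing order, are those of the second kind followed by those of the first kind, each sorted by remainder. The last exceeds the first by at most $D$.
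\end{proof}

\begin{lemma}\label{lem:sorted}
Let $S=\{v_1,\dots,v_s\}$ be a twin set, and suppose that $f_{v_1}\le\dots\le f_{v_s}\le f_{v_1}+D$. Then some optimal placement satisfies
\begin{equation}\label{eq:sorted}
t_{v_1}<t_{v_2}<\dots<t_{v_s}<t_{v_1}+1 .
\end{equation}
\end{lemma}

\begin{proof}
We shall use twice the inequality
\begin{equation}\label{eq:monge}
|a-b|+|a'-b'|\le|a-b'|+|a'-b|\qquad(a\le a',\ b\le b').
\end{equation}
Take an optimal placement and put $z=A_U+\mu A_S-1$. This function is nondecreasing, it satisfies $z(\tau+1)=z(\tau)+D$, and $\nu_t(v)=z(t_v)$ for $v\in S$. A rearrangement on $S$ changes neither $z$ nor the values of $\nu_t$ outside $S$.

Only finitely many rearrangements on $S$ have $\sum_{v\in S}t_v^2$ below a given bound. Among the optimal ones, choose one for which this sum is least. Suppose that $t_v>t_u+1$ with $u,v\in S$, and replace $(t_u,t_v)$ by $(t_v-1,t_u+1)$. This rearrangement lowers the sum of squares by $2(t_v-t_u-1)>0$. The contribution of $u$ and $v$ to the cost was
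$$|f_u+D-z(t_u+1)|+|f_v-z(t_v)|,$$
and it becomes
$$|f_u+D-z(t_v)|+|f_v-z(t_u+1)|.$$
Since $f_v\le f_u+D$ and $z(t_u+1)\le z(t_v)$, it does not increase, by (\ref{eq:monge}). This is a contradiction.

Thus the $t_v$, $v\in S$, differ by less than $1$. By (\ref{eq:monge}) again, sorting them by exchanges of inverted pairs does not increase the cost.
\end{proof}

\subsection{From an independent set to a clique}

\begin{theorem}\label{th:twin}
Let $S=\{v_1,\dots,v_s\}$ be an independent twin set of $G$ with neighbor set $U$, and suppose that $f_{v_1}\le\dots\le f_{v_s}\le f_{v_1}+|U|$. Let $G^*$ be obtained from $G$ by adding all edges inside $S$, and let
$$f^*=f+\sum_{j=1}^s(j-1)\eps^{(v_j)}.$$
Then $\rho_G(f)=\rho_{G^*}(f^*)$.
\end{theorem}

\begin{proof}
In $G^*$ the set $S$ has period $|U|+s$, and $f^*_{v_1}\le\dots\le f^*_{v_s}\le f^*_{v_1}+|U|+s-1$. So Lemma~\ref{lem:sorted} applies in both graphs, and both ranks are given by (\ref{eq:BN}) with the minimum restricted to placements satisfying (\ref{eq:sorted}). For such a placement $\sum_{i\ne j}\lceil t_{v_j}-t_{v_i}\rceil=j-1$. If $\nu^*_t$ is its configuration in $G^*$, we therefore have $f^*-\nu^*_t=f-\nu_t$.
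\end{proof}

A similar shift on independent parts is used for recurrent configurations in \cite{Shuffle}. The point here is that it preserves the rank, in an arbitrary graph.

\section{On the rank in complete multipartite graphs}

Let $G$ be complete multipartite with parts $X_1,\dots,X_k$, where $k\ge2$ is arbitrary. The graph is given by its partition.

\medskip\noindent{\bf Algorithm.}
\begin{enumerate}
\item On each part $X_i$, apply Lemma~\ref{lem:compact} with $D=n-|X_i|$ and list the entries in weakly increasing order.
\item In each part, add $0,1,\dots,|X_i|-1$ to the successive entries.
\item Apply Lemma~\ref{lem:compact} with $D=n$ to all $n$ entries, and list the result as $b_1\le\dots\le b_n$.
\end{enumerate}

\begin{theorem}\label{th:multi}
For every configuration $f$ on a complete multipartite graph with $n$ vertices,
\begin{equation}\label{eq:formula}
\rho(f)+1=\sum_{j=1}^n(b_j-j+2)^+ .
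\end{equation}
The rank is thereby computed in $O(n)$ arithmetic operations, with a constant independent of the number of parts.
\end{theorem}

\begin{proof}
Step (1) preserves the equivalence class. A part remains an independent twin set, with the same neighbors, when edges are added inside other parts. We may therefore apply Theorem~\ref{th:twin} to one part after another, and step (2) produces a configuration of the same rank on $K_n$. The whole vertex set of $K_n$ is a twin set of period $n$, so step (3) preserves the class again. By Lemma~\ref{lem:sorted} some optimal placement satisfies (\ref{eq:sorted}) on the whole vertex set, and then $\nu_t(v_j)=j-2$. Now (\ref{eq:BN}) gives (\ref{eq:formula}).

For the complexity, only remainders have to be sorted, since the final order in Lemma~\ref{lem:compact} is a cyclic shift of theirs. In step (1) we sort all the pairs (index of the part, remainder) together. Their components are at most $n$, so two passes of bucket sort suffice. Step (3) needs one more pass.
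\end{proof}

When all parts are singletons, (\ref{eq:formula}) is a form of the formula of Cori and Le Borgne; compare the description by splitting types in \cite{Aono}. For their example $f=(0,0,0,1,1,1,4,7,7,9,26)$ on $K_{11}$ we find $b=(0,1,1,1,4,4,7,7,9,11,11)$ and $\rho(f)=12$. Here is an example on $K_{1,2,3}$, where the rank is $1$.
\begin{center}
\begin{tabular}{|l|c|}
\hline
$f$ & $(2\mid -3,4\mid 3,-1,1)$\\
after step (1) & $(2\mid 0,1\mid 0,1,2)$\\
after step (2) & $(2\mid 0,2\mid 0,2,4)$\\
$b_j$ & $(0,0,2,2,2,4)$\\
$b_j-j+2$ & $(1,0,1,0,-1,0)$\\
\hline
\end{tabular}
\end{center}

\section{On the rank in threshold graphs and Ferrers graphs}

In this section $X$ is the disjoint union of $C=\{x_1,\dots,x_k\}$ and of an independent set $I=I_1\cup\dots\cup I_k$, where each $w\in I_j$ has neighbor set $C_j=\{x_1,\dots,x_j\}$. The set $C$ is either a clique, in which case we put $\mu=1$, or independent, in which case we put $\mu=0$. The first case gives the connected \emph{threshold graphs}, and the second the connected \emph{Ferrers graphs}, also called chain graphs. The graph is given in this form. We abbreviate $f_{x_j}$, $t_{x_j}$, $\T_{C_j}$, $A_{C_j}$ to $f_j$, $t_j$, $\T_j$, $A_j$.

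\subsection{Removing the independent set}
For $1\le j\le k$ define
\begin{align*}
\Phi_j(a)&=\chi(j=k)(\mu a-1)+\sum_{w\in I_j}\Big\lceil\frac{a-f_w}{j}\Big\rceil,\\
D_j&=\mu k+\sum_{l\ge j}|I_l| .
\end{align*}
Connectedness gives $D_j\ge1$. For a placement $t$ of the vertices of $C$ put
$$Z_j(\tau)=\sum_{l\ge j}\Phi_l(A_l(\tau)),\qquad c(t)=\sum_{j=1}^k|f_j-Z_j(t_j)| .$$
The function $Z_j$ is nondecreasing, and $Z_j(\tau+1)=Z_j(\tau)+D_j$.

\begin{lemma}\label{lem:core}
The minimum of $c(t)$ over all placements of $C$ is $\dist(f)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:indep} we may restrict attention to placements of $X$ with $\nu_t=f$ on $I$, and every placement of $C$ extends to one of these. For $w\in I_l$ we then have $A_l(t_w)=f_w+1$. So for $\tau\in\T_l$ and $h\in\Z$, the inequality $\tau<t_w+h$ is equivalent to $A_l(\tau)\le f_w+hl$. In other words
$$\lceil\tau-t_w\rceil=\Big\lceil\frac{A_l(\tau)-f_w}{l}\Big\rceil .$$
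Summing over the neighbors of $x_j$ gives $\nu_t(x_j)=Z_j(t_j)$, and the cost of $t$ is $c(t)$.
\end{proof}

\subsection{Tight placements}

\begin{definition}
A placement of $C$ is \emph{tight at $j$}, where $2\le j\le k$, if
$$\tau<t_j\iff Z_j(\tau)\le f_j\qquad\text{for all }\tau\in\T_{j-1}.$$
It is \emph{tight} if it is tight at every such $j$.
\end{definition}

\begin{lemma}\label{lem:tight}
The minimum of $c(t)$ is attained by a tight placement.
\end{lemma}

\begin{proof}
Suppose that $t$ minimizes $c$ and is tight at every $l>j$, where $j\geq2$. We make it tight at $j$ by rearrangements on $C_j$. These preserve $\T_l$ and $Z_l$ for $l\ge j$, and hence tightness at every $l>j$.

Let $\tau^-<t_j<\tau^+$ be the two points of $\T_j$ next to $t_j$. Both lie in $\T_{j-1}$. By monotonicity, tightness at $j$ means $Z_j(\tau^-)\le f_j<Z_j(\tau^+)$.

Suppose that $Z_j(\tau^+)\le f_j$. Write $\tau^+=t_i+h$ with $i<j$ and $h\in\Z$, and replace $(t_j,t_i)$ by $(\tau^+,t_j-h)$. This is a rearrangement on $C_j$, and the term of $x_j$ in $c(t)$ decreases by $\delta=Z_j(\tau^+)-Z_j(t_j)\geq0$. The point $t_i$ has moved across no point of $\T_{j-1}$ belonging to another vertex. So the numbers $A_l(t_r)$ with $r\le l<j$ are unchanged. For $r<j$ we have
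$$Z_r(t_r)=Z_j(t_r)+\sum_{r\le l<j}\Phi_l(A_l(t_r)).$$
This quantity is therefore unchanged for $r\ne i$, and it changes by $\delta$ for $r=i$. The terms of the $x_l$ with $l>j$ are unchanged too. Thus $c(t)$ does not increase.

Since $Z_j$ is unbounded, after finitely many such moves we have $f_j<Z_j(\tau^+)$. The last move also ensures $Z_j(\tau^-)\le f_j$. If instead $Z_j(\tau^-)>f_j$ at the start, we make the symmetric moves to the left. Downward induction on $j$ ends the proof.
\end{proof}

In a tight placement, the values of all the $A_j$ and $Z_j$ at a point of $\T_j$ can be predicted from its value under $A_k$ alone. To see this, define functions on $\Z$, depending only on $G$ and $f$, by $a_k(p)=p$, $z_k(p)=\Phi_k(p)$ and, for $j=k,\dots,2$,
\begin{equation}\label{eq:traj}
\begin{gathered}
h_j(p)=\Big\lceil\frac{z_j(p)-f_j}{D_j}\Big\rceil,\qquad a_{j-1}(p)=a_j(p)-h_j(p),\\
z_{j-1}(p)=z_j(p)+\Phi_{j-1}(a_{j-1}(p)).
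\end{gathered}
\end{equation}
By induction, replacing $p$ by $p+k$ adds $j$ to $a_j$, adds $D_j$ to $z_j$, and adds $1$ to $h_j$.

\begin{definition}
Let $p_1,\dots,p_k$ be integers which are distinct modulo $k$, and put $P_j=\{p_1,\dots,p_j\}+k\Z$. The sequence is \emph{admissible} if $a_1(p_1)=0$ and, for $2\le j\le k$,
\begin{equation}\label{eq:adm}
q<p_j\iff h_j(q)\le0\qquad\text{for all }q\in P_{j-1}.
\end{equation}
\end{definition}

By periodicity, (\ref{eq:adm}) is equivalent to
\begin{equation}\label{eq:adm2}
h_j(q)=\Big\lceil\frac{q-p_j}{k}\Big\rceil\qquad\text{for all }q\in P_{j-1}.
\end{equation}

\begin{propo}\label{prop:adm}
The minimum of $\sum_{j=1}^k|f_j-z_j(p_j)|$ over all admissible sequences is $\dist(f)$.
\end{propo}

\begin{proof}
Let $t$ be tight and put $p_j=A_k(t_j)$. The map $\tau\mapsto A_k(\tau)/k$ is an increasing bijection from $\T_k$ to $\frac1k\Z$ which commutes with translation by $1$. Applying it changes neither tightness nor $c(t)$. So we may assume that $t_j=p_j/k$, and that $A_k(q/k)=q$ for all $q\in\Z$. We claim that
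\begin{equation}\label{eq:predict}
A_j(q/k)=a_j(q),\qquad Z_j(q/k)=z_j(q)\qquad(q\in P_j).
\end{equation}
This holds for $j=k$. If it holds for some $j\ge2$, then tightness at $j$ is exactly (\ref{eq:adm}), and (\ref{eq:adm2}) gives (\ref{eq:predict}) for $j-1$. Finally $a_1(p_1)=A_1(t_1)=0$. So the sequence is admissible and its sum is $c(t)$.

Conversely, let the sequence be admissible and put $t_j=p_j/k$. There is an integer $\gamma$ such that $A_k(q/k)=q+\gamma$ for all $q\in\Z$. By (\ref{eq:adm2}) and downward induction, $A_j(q/k)=a_j(q)+\gamma$ on $P_j$. Taking $j=1$ and $q=p_1$ gives $\gamma=0$. Hence (\ref{eq:predict}) holds, and the sum is again $c(t)$. We conclude by Lemmas~\ref{lem:core} and~\ref{lem:tight}.
\end{proof}

\subsection{Algorithm}
For integers $p<q\le p+k$, let $F_k(p,q)$ be $0$ if $q=p+1$ and $\infty$ otherwise. For $j=k,\dots,2$ define $F_{j-1}(p,q)$ as follows.
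\begin{enumerate}
\item[(i)] If $h_j(q)=h_j(p)$, then $F_{j-1}(p,q)=F_j(p,q)$.
\item[(ii)] If $h_j(q)=h_j(p)+1$, then
$$F_{j-1}(p,q)=\min_{p<r<q}\Big(F_j(p,r)+F_j(r,q)+|f_j+h_j(p)D_j-z_j(r)|\Big).$$
\item[(iii)] Otherwise $F_{j-1}(p,q)=\infty$.
\end{enumerate}
An empty minimum is $\infty$. Notice that $F_j(p+k,q+k)=F_j(p,q)$.

\begin{theorem}\label{th:nested}
For every configuration $f$ on a connected threshold graph or Ferrers graph,
\begin{equation}\label{eq:nested}
\dist(f)=\min_{0\le p<k}\Big(F_1(p,p+k)+|f_1+a_1(p)D_1-z_1(p)|\Big).
\end{equation}
Together with \textup{(\ref{eq:dist})}, this computes $\rho(f)$ in $O(n^3)$ arithmetic operations, on integers of polynomial length.
\end{theorem}

\begin{proof}
Let $P$ be a union of $j$ residue classes modulo $k$. A \emph{gap} of $P$ is a pair of consecutive elements. Let $F_j(P)$ be the sum of $F_j(p,q)$ over the $j$ gaps in one period. We claim that $F_j(P)$ is the minimum of $\sum_{l>j}|f_l-z_l(p_l)|$ over all representatives $p_{j+1},\dots,p_k$ of the other classes which satisfy (\ref{eq:adm}) for every $l>j$, when $P_j$ is taken to be $P$. This is clear for $j=k$.

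Assume the claim for $j\ge2$, and let $P$ consist of $j-1$ classes. The increments of $h_j$ across the gaps of one period have sum $1$. If some increment is not $0$ or $1$, then no $p_j$ satisfies (\ref{eq:adm2}), and $F_{j-1}(P)=\infty$ by (iii). Otherwise exactly one gap $(p,q)$ of the period has increment $1$. The integers $p_j\notin P$ satisfying (\ref{eq:adm}) are then the $r-h_j(p)k$ with $p<r<q$. For such a choice
$$|f_j-z_j(p_j)|=|f_j+h_j(p)D_j-z_j(r)|,$$
and the gaps of $P_j$ are those of $P$, except that $(p,q)$ is replaced by $(p,r)$ and $(r,q)$. Rules (i) and (ii) now give the claim for $j-1$.

If $P_1=p+k\Z$, the condition $a_1(p_1)=0$ forces $p_1=p-a_1(p)k$. Thus (\ref{eq:nested}) follows from Proposition~\ref{prop:adm}.

We turn to the complexity. The functions (\ref{eq:traj}) are needed only for $0\le p<2k$, and tabulating them takes $O(kn)$ operations. Each level multiplies a bound on their values by $O(n)$, so they have $O(n\log n+\log(2+\max_v|f_v|))$ bits. There are $O(k^2)$ pairs $(p,q)$ modulo translation by $k$, and $k$ levels. It remains to see that the minimum in (ii) need be computed at most once for each pair.

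Downward induction with (i) and (ii) shows that $F_j(p,q)<\infty$ implies
$$a_j(q)-a_j(p)=1\qquad\text{and}\qquad h_l(q)\ge h_l(p)\ \text{ for all } l>j.$$
So if (ii) gives a finite value, the difference $a_l(q)-a_l(p)$ equals $1$ for $l=j-1$ and is at least $2$ for all $l\ge j$. For a given pair this happens for at most one $j$, which is read from the table. At the other levels where (ii) applies, we enter $\infty$ directly. The total is $O(k^3+kn)$.
\end{proof}

\begin{coro}
Let a connected graph be built from one vertex by a given sequence of steps, each of which adds an isolated vertex or takes the join with an edgeless graph. Then the rank on this graph can be computed in $O(n^3)$ arithmetic operations.
\end{coro}

\begin{proof}
Each edgeless graph used in a join is a twin set of the final graph. Lemma~\ref{lem:compact} and Theorem~\ref{th:twin} allow us to turn these sets into cliques. The resulting graph is built by adding isolated and universal vertices, so it is a threshold graph.
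\end{proof}

\section{Graphs on which the rank is hard}

We say that the rank is NP-hard on a class if it is NP-hard to decide whether $\rho_G(f)\le r$, given a connected graph $G$ of the class, a configuration $f$ and an integer $r$. A graph is \emph{$\mathcal F$-free} if it has no induced subgraph in $\mathcal F$.

\subsection{Partial incentives}
Let $H$ be a graph with vertex set $V\ne\emptyset$, and give each vertex a \emph{threshold} $g_v\ge0$. In a total order $\pi$ of $V$, the vertex $v$ \emph{pays} $(g_v-d^-_\pi(v))^+$. Let $\inc(H,g)$ be the least total payment. This is the problem of partial incentives of Cordasco, Gargano, Rescigno and Vaccaro \cite{CGRV}, which is known to be NP-hard on chordal graphs and on planar graphs \cite{ER}. The related problem of target set selection was reduced to the rank in \cite{BHT}. We need a reduction which only adds universal vertices.

\begin{propo}\label{prop:cone}
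Let $M=1+\sum_vg_v$ and $G=H\vee K_M$, with new vertices $y_1,\dots,y_M$. Put $f_v=g_v+M-1$ for $v\in V$, and $f_{y_j}=j-2$. Then $\rho_G(f)+1=\inc(H,g)$.
\end{propo}

\begin{proof}
By Theorem~\ref{th:twin} we may delete the edges between the $y_j$ and replace every $f_{y_j}$ by $-1$. Given an order $\pi$ of $V$, place all vertices in $(0,1)$, with the $y_j$ first and then $V$ in the order $\pi$. Then $\nu_t(y_j)=-1$ and $\nu_t(v)=M-1+d^-_\pi(v)$. So (\ref{eq:BN}) gives $\rho(f)+1\le\inc(H,g)<M$.

Conversely, by Lemma~\ref{lem:indep} there is an optimal placement with $A_V(t_{y_j})=0$ for all $j$. All the $t_{y_j}$ then lie between the same two consecutive points of $\T_V$. Translate $t$ so that $t_{y_1}=0$. We obtain $\sum_{v\in V}\lfloor t_v\rfloor=0$, and $\lceil t_v-t_{y_j}\rceil=\lceil t_v\rceil$ for all $v\in V$ and all $j$.

If the smallest $t_v$, $v\in V$, were negative, this vertex would have $\nu_t(v)\le-1$. It would contribute at least $M$ to (\ref{eq:BN}), which is impossible. Hence all the $t_v$ lie in $(0,1)$. For the order $\pi$ which they define, $f_v-\nu_t(v)=g_v-d^-_\pi(v)$. This gives $\rho(f)+1\ge\inc(H,g)$.
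\end{proof}

The four classes considered below are closed under adding a universal vertex, and all our thresholds are polynomially bounded. So in each case it suffices to prove that deciding whether $\inc(H,g)\le B$ is NP-hard.

\subsection{Graphs without three independent vertices, and split graphs}

\begin{propo}\label{prop:3K1}
The rank is NP-hard on $3K_1$-free graphs.
\end{propo}

\begin{proof}
The independent set problem is NP-hard on triangle-free graphs \cite{Pol}. So it is NP-hard to decide whether a $3K_1$-free graph $H_0$ has a clique of size $k$, where $1\le k\le |V(H_0)|$. Let $H=H_0\vee K_k$, with threshold $k-1$ on $H_0$ and threshold $k$ on $K_k$.

For $i\le k$, the $i$-th vertex of any order pays at least $k-i$. Equality requires that it lie in $H_0$ and be adjacent to all its predecessors. So $\inc(H,g)\le\binom k2$ implies that $H_0$ has a $k$-clique. Conversely, listing such a clique first, then $K_k$, and then the other vertices costs exactly $\binom k2$.
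\end{proof}

A graph is \emph{split} if its vertex set is the union of a clique and an independent set. Such a graph is $\{C_4,2K_2\}$-free. The replacement of edges in the next proof is similar to one used in \cite{ER}.

\begin{propo}\label{prop:split}
The rank is NP-hard on split graphs.
\end{propo}

\begin{proof}
Let $(H,g)$ be as in the preceding proof, and put $W=\binom{|V|}2+1$. Define a split graph $H'$ by making $V$ a clique and adding, for each edge $uv$ of $H$, a set of $W$ new vertices adjacent to $u$ and $v$ only. The new vertices have threshold $g'=1$, and $g'_v=Wg_v$ for $v\in V$. We claim that
$$W\inc(H,g)-W<\inc(H',g')\le W\inc(H,g).$$
It follows that $\inc(H,g)\le B$ if and only if $\inc(H',g')\le WB$.

For the upper bound, take an optimal order of $V$ and insert each new vertex just after the earlier of its two neighbors.

For the lower bound, take an order of $H'$ and let $\pi$ be its restriction to $V$. Let $\beta_v$ count the new vertices which precede both their neighbors and whose earlier neighbor is $v$. Each of them pays $1$. If $v$ is the $i$-th vertex of $\pi$, it has at most $Wd^-_\pi(v)+\beta_v+i-1$ earlier neighbors in $H'$, where $d^-_\pi$ refers to $H$. It thus pays at least $W(g_v-d^-_\pi(v))^+-\beta_v-(i-1)$. The total payment is at least $W\inc(H,g)-\binom{|V|}2$.
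\end{proof}

\subsection{Two classes of cographs}
The next two reductions start from the NP-complete vertex cover problem \cite{Karp}. We are given a graph with vertices $1,\dots,N$ and edges $e_1,\dots,e_T$, where $T\ge1$, and an integer $k$ with $1\le k\le N$. The question is whether some set $S$ of exactly $k$ vertices meets every edge. Both proofs use the following observation.

\begin{lemma}\label{lem:block}
Let $R$ be a proper subset of $V$, and suppose that in some order no vertex outside $R$ pays anything. Then some $v\notin R$ has at least $g_v$ neighbors in $R$.
\end{lemma}

\begin{proof}
Take the first vertex of the order which is outside $R$.
\end{proof}

\begin{propo}\label{prop:tp}
The rank is NP-hard on $\{P_4,C_4\}$-free graphs.
\end{propo}

\begin{proof}
Put $B=k\binom{T+1}2$ and $L=B+2NT$. Let $H$ be the join of a clique $\{y_1,\dots,y_T\}$ with a disjoint union of cliques $Q_1,\dots,Q_N$. Since neither $P_4$ nor $C_4$ has a universal vertex, $H$ is $\{P_4,C_4\}$-free. Each $Q_i$ consists of $L$ \emph{seeds} and of $T$ \emph{followers} $q_{i,1},\dots,q_{i,T}$. The thresholds are as follows.
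\begin{center}
\begin{tabular}{|c|c|c|}
\hline
seed & $q_{i,j}$ & $y_j$\\ \hline
$T$ & $L+2(j-1)+\chi(i\notin e_j)$ & $k(L+j-1)+j$\\ \hline
\end{tabular}
\end{center}

Let $S$ be a vertex cover of size $k$. List first the seeds of the $Q_i$ with $i\in S$; they pay $B$ in total. Then, for $j=1,\dots,T$, list one $q_{i,j}$ with $i\in S\cap e_j$, then $y_j$, then the other $q_{i',j}$ with $i'\in S$. End with the remaining cliques, listing in each the seeds and then the followers by increasing $j$. None of these later vertices pays, so $\inc(H,g)\le B$.

Conversely, take an order with total payment at most $B$, and let $y$ be the first of the $y_j$ to appear. It has more than $kL-B$ predecessors. Since
$$(k-1)(L+T)+NT\le kL-B,$$
there is a set $S$ of $k$ indices such that each $Q_i$, $i\in S$, has at least $T$ vertices before $y$. The first $T$ vertices of such a clique pay at least $\binom{T+1}2$, with equality only if they are all seeds. So they are seeds, and no other vertex pays.

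Suppose that $S$ misses $e_j$. Let $R$ consist of the seeds of the $Q_i$ with $i\in S$, the $q_{i,l}$ with $i\in S$ and $l<j$, and the $y_l$ with $l<j$. A vertex outside $R$ has the following number of neighbors in $R$:
\begin{itemize}
\item $j-1$, if it lies in $Q_i$ with $i\notin S$;
\item $L+2(j-1)$, if it is $q_{i,l}$ with $i\in S$ and $l\ge j$;
\item $k(L+j-1)+j-1$, if it is $y_l$ with $l\ge j$.
\end{itemize}
Each number is below the corresponding threshold, contrary to Lemma~\ref{lem:block}. Hence $S$ is a vertex cover.
\end{proof}

\begin{propo}\label{prop:cotp}
The rank is NP-hard on $\{P_4,2K_2\}$-free graphs.
\end{propo}

\begin{proof}
Put
$$b=2kT+2,\qquad \lambda=\frac b2+1,\qquad s=(N+k)b,\qquad r=s+\lambda .$$
For $1\le i\le N$ let $H_i=Q_i+J_i$, where $J_i$ is an independent set of size $b$, and $Q_i$ is a clique made of $2b$ seeds and of followers $q_{i,1},\dots,q_{i,T}$. Let $H$ be the join of all the $H_i$ and of a clique $Y\cup Y'$, where $Y=\{y_0,\dots,y_{\lambda-1}\}$ and $|Y'|=r+kT$. The complements of $P_4$ and $2K_2$ are connected, so an induced copy of either graph would lie inside one $H_i$. Hence $H$ is $\{P_4,2K_2\}$-free. The thresholds are as follows.
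\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
seed & $J_i$ & $q_{i,j}$ & $y_j$ & $Y'$\\ \hline
$s$ & $s-b$ & $r+k(j-1)+\chi(i\notin e_j)$ & $s+j$ & $r+kT$\\ \hline
\end{tabular}
\end{center}

If $R$ is the set of the first $r$ vertices of an order, they pay at least
$$w(R)=\sum_{v\in R}g_v-e(R),$$
where $e(R)$ is the number of edges inside $R$. We first minimize $w$ over sets of size $r$. Let $\ell=\lambda-\frac12=\frac{b+1}2$, and let $\bar e(R)$ be the number of nonadjacent pairs in $R$. Up to an additive constant, $w$ agrees on sets of size $r$ with
$$w'(R)=\sum_{v\in R}(g_v-s-\ell)+\bar e(R).$$

We minimize $w'$ over sets of all sizes. The vertices of $Y$ are universal and have $g_v-s-\ell<0$, so a minimizer contains $Y$. The followers and the vertices of $Y'$ have $g_v-s-\ell>0$, so a minimizer contains none of them. If $R$ contains $\alpha$ seeds of $Q_i$ and $\beta$ vertices of $J_i$, then $H_i$ contributes
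$$\varphi(\alpha,\beta)=\alpha(\beta-\ell)+\binom\beta2-(b+\ell)\beta .$$
As $\ell$ is not an integer, a minimum has $\alpha=0$ or $\alpha=2b$. On the integers $0\le\beta\le b$, the function $\varphi(0,\beta)$ is strictly decreasing and $\varphi(2b,\beta)$ is strictly increasing. Moreover $\varphi(0,b)=\varphi(2b,0)=-2b\ell$.

So the minimizers of $w'$ are exactly the sets $R_S$, for $S\subseteq\{1,\dots,N\}$, made of $Y$, the seeds of the $Q_i$ with $i\in S$, and the $J_i$ with $i\notin S$. We have $|R_S|=r$ if and only if $|S|=k$. Let $B$ be the common value of $w(R_S)$ for $|S|=k$. Then $w(R)\ge B$ whenever $|R|=r$, with equality only for these sets.

Let $S$ be a vertex cover of size $k$. List $R_S$ first, ending with $y_0,\dots,y_{\lambda-1}$. None of these vertices has more earlier neighbors than its threshold, so they pay exactly $B$. For $j=1,\dots,T$, list next the $k$ followers $q_{i,j}$ with $i\in S$, beginning with one for which $i\in e_j$. Each is adjacent to all its predecessors and pays nothing. Then list $Y'$, which pays nothing. No threshold exceeds $|Y'|$, so the remaining vertices pay nothing either. Thus $\inc(H,g)\le B$.

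Conversely, in an order with total payment at most $B$, the first $r$ vertices form a set $R_S$ with $|S|=k$, and no later vertex pays. Suppose that $S$ misses $e_j$, and let
$$R=R_S\cup\{q_{i,l}: i\in S,\ l<j\}.$$
Then $|R|=r+k(j-1)<s+b$. A vertex of $Q_i$ with $i\notin S$ has $|R|-b<s$ neighbors in $R$. A vertex of $J_i$ with $i\in S$ has at most $|R|-2b<s-b$ neighbors in $R$. Every other vertex outside $R$ has threshold greater than $|R|$. This contradicts Lemma~\ref{lem:block}, so $S$ is a vertex cover.
\end{proof}

\section{Classes defined by forbidden induced subgraphs}

\begin{theorem}\label{th:one}
Let $F$ be a fixed graph with at least one vertex.
\begin{enumerate}
\item If $F$ is an induced subgraph of $P_3$ or of $K_2+K_1$, then every connected $F$-free graph is complete multipartite, and its rank function is computed in $O(n)$ arithmetic operations from its partition.
\item For every other $F$, the rank is NP-hard on $F$-free graphs.
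\end{enumerate}
\end{theorem}

\begin{proof}
A connected $P_3$-free graph is complete. In a $(K_2+K_1)$-free graph, being equal or nonadjacent is an equivalence relation. So (1) follows from Theorem~\ref{th:multi}.

In case (2), $F$ contains one of $K_3$, $3K_1$, $P_4$, $C_4$, $2K_2$ as an induced subgraph. Indeed, if $F$ has three vertices it is $K_3$ or $3K_1$, and a graph on four vertices containing neither of these is $P_4$, $C_4$ or $2K_2$. It suffices to treat these five graphs. Propositions~\ref{prop:3K1}, \ref{prop:split} and~\ref{prop:tp} cover the last four.

For $K_3$ we use a theorem of Hladk\'y, Kr\'al' and Norine \cite{HKN}: if every edge of a loopless graph is subdivided the same number of times, and a configuration is extended by zero, then its rank is unchanged. Subdividing each edge once makes any graph bipartite, so the rank is NP-hard on triangle-free graphs.
\end{proof}

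\begin{theorem}\label{th:three}
Let $\mathcal F\subseteq\{P_4,C_4,2K_2\}$. On connected $\mathcal F$-free graphs the rank is computable in polynomial time if $\mathcal F$ contains all three graphs, and it is NP-hard otherwise.
\end{theorem}

\begin{proof}
The $\{P_4,C_4,2K_2\}$-free graphs are exactly the threshold graphs, and their decomposition is found in polynomial time \cite{CH}. So Theorem~\ref{th:nested} applies. The three classes in which one of the graphs is allowed are covered by Propositions~\ref{prop:split}, \ref{prop:tp} and~\ref{prop:cotp}.
\end{proof}

Thus, unless $\mathrm P=\mathrm{NP}$, the complete multipartite graphs form the largest class of connected graphs defined by one forbidden induced subgraph on which the rank can be computed in polynomial time. We do not know whether the exponent $3$ in Theorem~\ref{th:nested} can be lowered, nor the complexity of the rank for arbitrary finite sets of forbidden subgraphs.

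\end{document}
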